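\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tX}{\tilde X}
\newcommand{\ph}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Steady-state diffusion approximations of every order\\ for the Erlang-C system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman and Dai approximated the normalized steady-state customer count of the Erlang-C system by a diffusion whose error is of order $1/R$, where $R$ is the offered load. We construct a single diffusion with the same drift whose error is of order $R^{-m/2}$ on test functions with $m$ bounded derivatives, for every $m$ and uniformly in the number of servers. In particular, it gives the mean customer count with an error smaller than any power of $1/R$. We also give an elementary closed-form diffusion coefficient that attains $R^{-3/2}$. Matching lower bounds show that these rates are optimal, and that no $O(1/R)$ correction to the Braverman--Dai coefficient can beat the rate $1/R$, however smooth the test functions are.
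\end{abstract}

\noindent\emph{Keywords:} steady-state; diffusion approximation; Erlang-C; convergence rates; lower bounds; Euler--Maclaurin formula.\\
\emph{MSC:} 60K25; 60F99; 60J60.

\section{Introduction}

Since the work of \cite{GHM,Gur}, error bounds have been proved for many steady-state diffusion approximations of queues. We ask how small the error can be made for the Erlang-C, or $M/M/n$, system. Let $\lambda$ be the arrival rate, $\mu$ the service rate of each of the $n$ servers, and $R=\lambda/\mu$ the offered load. Throughout the paper
\[
1\le R<n,
\]
and we choose the unit of time so that $\mu=1$. Let $X(\infty)$ be the stationary number of customers, and put
\[
\delta=1/\sqrt R,\qquad \beta=\delta(n-R),\qquad \tX=\delta(X(\infty)-R).
\]
The infinitesimal mean and variance of the normalized chain, extended to $\R$ as in \cite{BD}, are
\begin{equation}\label{eq:ab}
b(x)=-(x\wedge\beta),\qquad a(x)=2-\delta\bar b(x),\qquad\text{where }\bar b(x)=b\big(x\vee(-\sqrt R)\big).
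\end{equation}

All approximations in this paper have drift $b$ and differ only in the diffusion coefficient. Let $\sigma$ be a positive measurable function on an interval $(l,\infty)$, where $-\infty\le l\le-\sqrt R$, and set $S(x)=\int_0^x2b/\sigma$. We call $\sigma$ \emph{admissible} if $\sigma$ and $1/\sigma$ are locally bounded, $S\to-\infty$ at both ends of the interval, and $e^S/\sigma$ is integrable. We then let $Y_\sigma$ have the probability density
\begin{equation}\label{eq:nu}
\nu_\sigma(x)=\frac{\kappa}{\sigma(x)}\exp\Big(\int_0^x\frac{2b(y)}{\sigma(y)}\,dy\Big).
\end{equation}
This is the stationary density of the diffusion with generator $bf'+\frac12\sigma f''$; see \cite[Chapter 15]{KT}. Errors are measured by
\[
d_{W_m}(U,V)=\sup_{h\in W_m}|\EE h(U)-\EE h(V)|,\qquad
W_m=\{h:\ h,h',\dots,h^{(m-1)}\text{ are $1$-Lipschitz}\}.
\]

The constant coefficient $\sigma=2$ is the Halfin--Whitt approximation \cite{HW}, and its error in $d_{W_1}$ is at most $205/\sqrt R$ by \cite{BDFeng}. Braverman and Dai \cite[Theorem 1]{BD} proved that, with an absolute constant $C$,
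\begin{equation}\label{eq:old}
d_{W_2}(\tX,Y_a)\le C/R.
\end{equation}
This result also appears in \cite{Bra,BDFang}. To our knowledge it is the best rate that has been proved for a diffusion approximation of $\tX$. Our first theorem contains this rate as the case $m=2$ and improves on it for each $m\ge3$.

\begin{theorem}\label{thm:all}
Let $a_*$ be the admissible coefficient defined in Section~\ref{sec:coef}, which does not depend on $m$. For every integer $m\ge1$ there is a constant $C_m$ such that, for all $1\le R<n$,
\begin{equation}\label{eq:main}
d_{W_m}(\tX,Y_{a_*})\le\frac{C_m}{R^{m/2}}.
\end{equation}
Moreover, $a_*\to2$ uniformly on compact sets as $R\to\infty$.
\end{theorem}

The proof also covers test functions that grow polynomially or have a break at $\beta$. As a result, for all integers $m,j\ge1$,
\begin{align}
\big|\EE X(\infty)-(R+\sqrt R\,\EE Y_{a_*})\big|&\le C_mR^{-m/2},\label{eq:mean}\\
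\big|\EE\tX^j-\EE Y_{a_*}^j\big|&\le C_{m,j}(1+1/\beta)^{j-1}R^{-m/2},\label{eq:mom}\\
\Big|\Prob(X(\infty)\ge n)-\frac{2n}{n+R}\Prob(Y_{a_*}>\beta)\Big|&\le C_mR^{-m/2}.\label{eq:delay}
\end{align}
For comparison, \eqref{eq:old} gives $C/\sqrt R$ in \eqref{eq:mean}.

The coefficient $a_*$ is defined by an integral. One order beyond \eqref{eq:old} can be reached with a coefficient written directly in terms of $a$ and $b$.

\begin{theorem}\label{thm:closed}
With $s=(x-\beta)/\delta$, let
\begin{equation}\label{eq:a3}
a_3(x)=\frac{a(x)+\frac{\delta}{6}\bar b(x)\sin s+\frac{\delta^2}{6}\Big(1(x<\beta)-\frac{2\bar b(x)^2}{a(x)}\Big)(1-\cos s)}{1+\frac1{12}\cos s},\qquad x\in\R.
\end{equation}
Then $a/7\le a_3\le2a$, and there is an absolute constant $C$ such that, for all $1\le R<n$,
\[
d_{W_3}(\tX,Y_{a_3})\le\frac{C}{R^{3/2}}.
\]
\end{theorem}

It may seem odd that $a_3$ oscillates and is not a small perturbation of $a$. The next theorem shows that small perturbations do not work, and it determines the best accuracy available for a perturbation of any given size.

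\begin{theorem}\label{thm:lower}
Fix $M\ge1$, and suppose that $1/M\le\beta\le M$ and $R\ge4(M+1)^2$. Let $J=[\beta-1,\beta+1]$.
\begin{enumerate}
\item[(i)] Let $m\ge1$ and $\Lambda\ge1$. Every admissible $\sigma$ with $1/\Lambda\le\sigma\le\Lambda$ on $J$ satisfies $d_{W_m}(\tX,Y_\sigma)\ge cR^{-m/2}$, where $c>0$ depends only on $m,M,\Lambda$.
\item[(ii)] Let $m\ge2$ and $1/R\le\varepsilon\le1$. Let $\mathcal A(\varepsilon)$ be the set of admissible $\sigma$ with $|\sigma-a|\le\varepsilon$ on $J$. Then
\begin{equation}\label{eq:trade}
\inf_{\sigma\in\mathcal A(\varepsilon)}d_{W_m}(\tX,Y_\sigma)\asymp\frac1{R^{m/2}}+\frac1{R\,(\varepsilon R)^{(m-1)/2}},
\end{equation}
where the ratio of the two sides lies between positive constants that depend only on $m$ and $M$.
\end{enumerate}
\end{theorem}

Part (i) shows that the exponents in Theorems~\ref{thm:all} and~\ref{thm:closed} are optimal. It also shows that one has to leave the class $W_2$ to improve on $1/R$. Part (ii) shows that smoother test functions alone do not help: taking $\varepsilon=1/R$, the error of $Y_a$ is of exact order $1/R$ in every $d_{W_m}$ with $m\ge2$.

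The closest earlier attempt to go further is that of Braverman, Dai and Fang \cite{BDFang}. They work in the family \eqref{eq:nu} and derive coefficients $v_2,v_3,\dots$ from further Taylor terms of the generator. They support these coefficients numerically in other models, and their Erlang-C theorems stop at $\sigma=a$. Applied to the Erlang-C chain, their formula for $2v_2$ is
\[
a-\frac{2\delta^2b^2}{3a}-\frac{\delta^2a}{3}\Big(\frac ba\Big)',
\]
truncated below at a small positive constant. This equals $a+O(1/R)$ on $J$. By \eqref{eq:trade}, neither it nor any other correction of that size improves the order of the error.

The obstruction comes from the kink of $b$. Both $\tX$ and every $Y_\sigma$ satisfy
\begin{equation}\label{eq:balance}
\EE b(\tX)=0=\EE b(Y_\sigma).
\end{equation}
The first equality is flow balance, and the second holds because $2b\nu_\sigma=\kappa(e^S)'$. However, the lattice sum and the integral of a function with a kink differ by a term of order $\delta^2$. A slowly varying density therefore cannot both satisfy \eqref{eq:balance} and match $\tX$ on smooth functions to within $o(\delta^2)$. We remove the conflict by multiplying an interpolation of the stationary probabilities by a weight that does not depend on $n$. The weight makes integrals imitate lattice sums, to all orders, on each side of the kink separately.

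Several ingredients are classical. The formula that recovers a diffusion coefficient from a drift and a density is used, for example, in \cite{BSS}. Correcting the trapezoidal rule near a singular point is standard in numerical analysis \cite{KR}; here we correct the integral instead of the sum. Kernels on a half-line whose higher moments all vanish appear in E.~M.~Stein's extension theorem \cite[Chapter VI]{EMS}, and ours is a variant of Stieltjes's lognormal example \cite{Sti}.

High order results of other kinds are known in queueing theory. Refined expansions of the Erlang-C delay probability are given in \cite{JLZ}, and complete expansions for the maximum of a random walk in \cite{BG}. Bounds of arbitrary order for the $M/G/1$ sojourn time are proved in \cite{CMM}, under moment-matching assumptions on the service time. None of these constructs a diffusion for $\tX$. Unlike the Stein's method arguments of \cite{BD,BDFang}, our proofs use the product form of the stationary distribution. We do not track constants, and we make no numerical claims for small systems.

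Section~\ref{sec:road} gives the construction and states the estimates that we need. Sections~\ref{sec:p1}, \ref{sec:p2} and~\ref{sec:p3} prove the three theorems. The estimates are proved in the appendices.

We write $\gamma=\beta\wedge1$ and $\norm g_*=\norm g_1+\norm g_\infty$. Derivatives are taken away from the point $\beta$, so they contain no point masses. The letters $c,C$ and the symbol $O(\cdot)$ denote positive constants that may depend on orders of derivatives and on exponents. They never depend on $R$, $n$, $x$, or the parameters $L$ and $\varepsilon$.

\section{Roadmap for Proofs}\label{sec:road}

\subsection{Interpolating the Stationary Distribution}

Let $\pi_k=\Prob(X(\infty)=k)$ and $x_k=\delta(k-R)$ for $k\in\Z$. Recall that $\pi_k=\pi_0R^k/k!$ for $0\le k\le n$, and $\pi_k=\pi_n(R/n)^{k-n}$ for $k\ge n$. Fix a smooth function $\chi:\R\to[0,1]$ that vanishes exactly on $(-\infty,-1]$ and equals one on $[0,\infty)$. With $t=R+x/\delta$, define
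\[
\ph(x)=\begin{cases}\delta^{-1}\pi_0\,\chi(t)R^t/\Gamma(t+1),&x\le\beta,\\ \ph(\beta)e^{-\theta(x-\beta)},&x\ge\beta,\end{cases}
\qquad\theta=\delta^{-1}\log(1+\delta\beta).
\]
The function $\ph$ is continuous, and it is smooth on each side of $\beta$. Since $n/R=1+\delta\beta$, we have $\delta\ph(x_k)=\pi_k$ for every $k\in\Z$. The next two lemmas are proved in Appendix~\ref{app:dens}.

\begin{lemma}\label{lem:dens}
We have $c\gamma\le\theta\le\beta$. For all integers $j,p\ge0$,
\begin{gather}
|\ph^{(j)}(x)|\le C\gamma e^{-|x|}\quad(x<\beta),\label{eq:env}\\
\ph(x)\ge c\gamma e^{-|x|-x^2}\quad(\delta x\ge-\tfrac12),\qquad\int_0^\infty\ph\ge c,\label{eq:low}\\
\EE(1+|\tX|)^p+\norm{(1+|x|)^p\ph}_*\le C\gamma^{-p},\label{eq:norm0}\\
\norm{(1+|x|)^p\ph^{(j+1)}}_*\le C\gamma^{1-p},\qquad\norm{(b\ph)^{(j)}}_*\le C\gamma.\label{eq:norm1}
\end{gather}
\end{lemma}

The density $\nu_a$ solves $(a\nu/2)'=b\nu$. The next lemma describes how far $\ph$ is from solving this equation.

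\begin{lemma}\label{lem:res}
Let $u=\ph'/\ph$ and $r_0=(a\ph/2)'-b\ph$. Then $\norm{r_0}_1\le C\gamma\delta^2$. If $x<\beta$ and $\delta x\ge-\frac12$, then
\begin{equation}\label{eq:resL}
u=-x+O\big(\delta(1+|x|)^2\big),\qquad\frac{r_0}{\ph}=-\frac{\delta^2}{12}(x^3-3x)+O\big(\delta^3(1+|x|)^4\big).
\end{equation}
If $x>\beta$, then
\begin{equation}\label{eq:resR}
u=-\theta=-\beta+O(\delta\beta^2),\qquad\frac{r_0}{\ph}=-\frac{\delta^2}{12}\beta^3+O(\delta^3\beta^4).
\end{equation}
\end{lemma}

\subsection{Comparing Sums and Integrals}

Let $K(s)=0$ for $s\le0$, and
\[
K(s)=\frac{e^{-(\log s)^2/2}}{(2\pi)^{3/2}s}\int_{-\pi}^\pi e^{y^2/2}\cos(y\log s)\,dy,\qquad s>0.
\]
This is a Schwartz function. For $L\ge L_0:=1+\norm{K''}_1^{1/2}$, put $K_L(s)=K(s/L)/L$. Let $w_L$ be the even function given for $s\ge0$ by
\begin{equation}\label{eq:w}
w_L(s)=1+\frac12K_L(s)+\sum_{k\ge1}K_L(s-k)-\int_0^\infty K_L(s-y)\,dy.
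\end{equation}
We also use the weight $w^\circ(s)=1+\frac1{12}\cos s$. Whenever a weight is multiplied by a function of $x$, it is evaluated at $s=(x-\beta)/\delta$.

Call a function $g$ on a half-line \emph{$m$-regular} if $g^{(m-1)}$ is locally Lipschitz up to the endpoint and $g,\dots,g^{(m)}$ decay exponentially. A function on $\R$ is $m$-regular if it is so on each side of $\beta$ and $g(\beta)$ is the average of the two one-sided limits. For such $g$, define
\[
Q_w(g)=\int_\R gw\,dx-\delta\sum_{k\in\Z}g(x_k).
\]
The following lemma is proved in Appendix~\ref{app:quad}.

\begin{lemma}\label{lem:quad}
Let $V_1(s)=\int_0^s(w_L-1)$ and $V_2(s)=\int_0^sV_1$. Then
\begin{equation}\label{eq:wb}
|w_L-1|\le\tfrac18\wedge CL^{-2},\qquad|V_1|\le C/L,\qquad|V_2|\le C.
\end{equation}
For $m\ge1$ and $m$-regular $g$,
\begin{equation}\label{eq:QL}
|Q_{w_L}(g)|\le Ce_m\norm{g^{(m)}}_*,\qquad\text{where }e_m=\delta^m+\delta^{m+1}L^{m-1}.
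\end{equation}
For $3$-regular $g$,
\begin{equation}\label{eq:Q3}
Q_1(g)=\frac{\delta^2}{12}\big(g'(\beta+)-g'(\beta-)\big)+O\big(\delta^3\norm{g'''}_1\big),\qquad|Q_{w^\circ}(g)|\le C\delta^3\norm{g'''}_1.
\end{equation}
\end{lemma}

We now turn these bounds into bounds on expectations. For integers $m\ge1$ and $q\ge0$, let $H_{m,q}$ consist of the functions $h$ with the following properties:
\begin{itemize}
\item on each side of $\beta$, the derivative $h^{(m-1)}$ is locally Lipschitz and $|h^{(j)}(x)|\le(1+|x|)^q$ a.e.\ for $1\le j\le m$;
\item $|h(\beta+)-h(\beta-)|\le1$, and $h(\beta)$ is the average of these two limits.
\end{itemize}
Note that $W_m\subset H_{m,0}$.

\begin{lemma}\label{lem:comp}
Let $w$ be a bounded weight such that $|Q_w(g)|\le\epsilon\norm{g^{(m)}}_*$ for all $m$-regular $g$. Let $Y$ have density $\tilde\nu/N$, where $N=\int\tilde\nu\ge c$. Then, for $h\in H_{m,q}$,
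\[
|\EE h(Y)-\EE h(\tX)|\le C\gamma^{-q}\epsilon+C\int(\gamma^{-1}+|x|)^{q+1}|\tilde\nu-\ph w|\,dx.
\]
\end{lemma}

\begin{proof}
We may assume that $h(0)=0$, so that $|h(x)|\le(1+|x|)^{q+1}$. By \eqref{eq:norm0}, the number $\bar h=\EE h(\tX)$ satisfies $|\bar h|\le C\gamma^{-q-1}$. Since $\delta\ph(x_k)=\pi_k$,
\[
N(\EE h(Y)-\bar h)=Q_w(h\ph)-\bar h\,Q_w(\ph)+\int(h-\bar h)(\tilde\nu-\ph w)\,dx.
\]
The Leibniz rule, \eqref{eq:norm0} and \eqref{eq:norm1} give $\norm{(h\ph)^{(m)}}_*\le C\gamma^{-q}$ and $\norm{\ph^{(m)}}_*\le C\gamma$. The lemma follows.
\end{proof}

\subsection{The Diffusion Coefficient}\label{sec:coef}

On the interval $(-\sqrt R-\delta,\infty)$, where $\ph>0$, define
\begin{equation}\label{eq:aL}
a_{(L)}=\frac{2G}{\ph w_L},\qquad G(x)=\begin{cases}\int_{-\infty}^xb\ph w_L,&x\le0,\\[2pt]-\int_x^\infty b\ph w_L,&x>0.\end{cases}
\end{equation}
The factor $\pi_0$ cancels in this ratio. The function $b$ is positive to the left of zero and negative to the right, so $G>0$. Write $Z_-=G(0)$ and $Z_+=G(0+)$. On each side of zero, $2b/a_{(L)}=G'/G$. Hence $e^S=G/Z_-$ for $x\le0$, and $e^S=G/Z_+$ for $x>0$. It follows that $a_{(L)}$ is admissible and that its density \eqref{eq:nu} is proportional to
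\begin{equation}\label{eq:tnu}
\tilde\nu(x)=\ph w_L\Big(\frac{Z_+}{Z_-}1(x\le0)+1(x>0)\Big).
\end{equation}
The function $G$ vanishes at least linearly at the left endpoint. Thus the scale function $\int e^{-S}$ is unbounded there, and the diffusion does not reach that point.

The coefficient in Theorem~\ref{thm:all} is
\[
a_*=a_{(L)}\quad\text{with}\quad L=L_0(1+\log R).
\]

\section{Proof of Theorem~\ref{thm:all}}\label{sec:p1}

We prove a statement for every $L$, because it is needed again for Theorem~\ref{thm:lower}.

\begin{proposition}\label{prop:L}
For all $1\le R<n$, $L\ge L_0$ and $h\in H_{m,q}$,
\begin{equation}\label{eq:propa}
|\EE h(\tX)-\EE h(Y_{a_{(L)}})|\le C\gamma^{-q}\big(\delta^m+\delta^{m+1}L^{m-1}\big).
\end{equation}
If $M\ge1$ and $R\ge4M^2$, then
\begin{equation}\label{eq:propb}
\sup_{|x|\le M}|a_{(L)}(x)-a(x)|\le C_M(L^{-2}+\delta^2).
\end{equation}
\end{proposition}

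\begin{proof}
Put $F=b\ph$. By \eqref{eq:balance}, $\delta\sum_kF(x_k)=0$. Therefore \eqref{eq:QL} and \eqref{eq:norm1} give
\[
|Z_--Z_+|=\Big|\int Fw_L\Big|=|Q_{w_L}(F)|\le C\gamma e_m.
\]
Applying \eqref{eq:low} on $[-\frac12,0]$ shows that $Z_-\ge c\gamma$. Hence $|Z_+/Z_--1|\le Ce_m$. By \eqref{eq:env}, the function \eqref{eq:tnu} satisfies
\[
\int(\gamma^{-1}+|x|)^{q+1}|\tilde\nu-\ph w_L|\,dx\le Ce_m\int_{-\infty}^0(\gamma^{-1}+|x|)^{q+1}\gamma e^{-|x|}\,dx\le C\gamma^{-q}e_m.
\]
Also $\int\tilde\nu\ge\frac78\int_0^\infty\ph\ge c$. Lemma~\ref{lem:comp} now yields \eqref{eq:propa}.

For \eqref{eq:propb}, we use the identity
\[
Fw_L=\Big(\frac{a\ph}2+\delta FV_1-\delta^2F'V_2\Big)'-r_0+\delta^2F''V_2,\qquad x\ne\beta,
\]
in which $V_1$ and $V_2$ are evaluated at $s=(x-\beta)/\delta$. The expression in parentheses vanishes at $\pm\infty$. It is continuous at $\beta$ because $V_2(0)=0$. Integrate the identity over $(-\infty,x]$ if $x\le0$, and over $[x,\infty)$ if $x>0$. Using \eqref{eq:norm1}, \eqref{eq:wb} and Lemma~\ref{lem:res}, we obtain
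\[
|G-a\ph/2|\le C\gamma(\delta/L+\delta^2).
\]
For $|x|\le M$ we have $\delta|x|\le\frac12$, so $a\le3$, and $\ph\ge c_M\gamma$ by \eqref{eq:low}. Thus
\[
|a_{(L)}-a/w_L|\le C_M(\delta/L+\delta^2).
\]
Since $|w_L-1|\le\frac18\wedge CL^{-2}$ and $2\delta/L\le\delta^2+L^{-2}$, this proves \eqref{eq:propb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
When $L=L_0(1+\log R)$, the quantity $\delta L^{m-1}$ is bounded by a constant depending only on $m$. So \eqref{eq:propa} with $q=0$ gives \eqref{eq:main}. The convergence of $a_*$ follows from \eqref{eq:propb} and \eqref{eq:ab}.
\end{proof}

To get \eqref{eq:mean}, take $h(x)=x$ and replace $m$ by $m+1$. To get \eqref{eq:mom}, take $h(x)=x^j/j!$ and $q=j-1$. To get \eqref{eq:delay}, take $h(x)=1(x>\beta)+\frac121(x=\beta)$. Because $\pi_n=(1-R/n)\Prob(X(\infty)\ge n)$, this function has $\EE h(\tX)=\frac{n+R}{2n}\Prob(X(\infty)\ge n)$.

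\section{Proof of Theorem~\ref{thm:closed}}\label{sec:p2}

Let $A$ be the numerator in \eqref{eq:a3}, so that $a_3=A/w^\circ$. The function $A$ is continuous, since $1-\cos s$ vanishes at $x=\beta$. From \eqref{eq:ab} we have $a\ge1$ and $\delta|\bar b|\le a$. Therefore
\[
\frac a6=a-\frac a6-\frac{2a}3\le A\le a+\frac a6+\frac13\le\frac{3a}2.
\]
This gives $a/7\le a_3\le2a$, and in particular $a_3$ is admissible. The density of $Y_{a_3}$ is proportional to
\[
\tilde\nu(x)=\frac{A(\gamma)\ph(\gamma)}{a_3(x)}\exp\Big(\int_\gamma^x\frac{2b}{a_3}\Big).
\]
By Lemma~\ref{lem:comp} and \eqref{eq:Q3}, it suffices to prove that
\begin{equation}\label{eq:goal}
\int\tilde\nu\ge c\qquad\text{and}\qquad\int(\gamma^{-1}+|x|)|\tilde\nu-\ph w^\circ|\,dx\le C\delta^3.
\end{equation}

\emph{Step 1: crude bounds.} By Lemma~\ref{lem:dens}, $c\gamma\le A(\gamma)\ph(\gamma)\le C\gamma$. On $[0,1/\gamma]$ we have $|b|\le\gamma$ and $1/7\le a_3\le6$. So $\tilde\nu\ge c\gamma$ on that interval, which proves the first half of \eqref{eq:goal}. Next, $2|b|/a_3\ge|b|/(2+|b|)\ge(|b|\wedge1)/3$ on $\R$. Together with Lemma~\ref{lem:dens}, this gives
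\begin{equation}\label{eq:envelope}
\tilde\nu\vee\ph w^\circ\le\begin{cases}C\gamma e^{-c|x|},&x\le\beta,\\ C\gamma e^{-c\gamma x},&x\ge\beta.\end{cases}
\end{equation}

\emph{Step 2: the residual.} Suppose that $\delta x\ge-\frac12$, so that $\bar b=b$. Define
\[
r=(A\ph/2)'-b\ph w^\circ,\qquad D(x)=\int_\gamma^x\frac{2r}{A\ph}.
\]
Then $(\log A\ph)'=2b/a_3+D'$, and hence
\begin{equation}\label{eq:D}
\tilde\nu=\ph w^\circ e^{-D}.
\end{equation}
Put $F=b\ph$ and $H=(1(x<\beta)-2b^2/a)\ph$. Then
\[
\frac{A\ph}2=\frac{a\ph}2+\frac\delta{12}F\sin s+\frac{\delta^2}{12}H(1-\cos s),
\]
and differentiation gives
\begin{equation}\label{eq:r}
r=r_0+\frac\delta{12}(F'+H)\sin s+\frac{\delta^2}{12}H'(1-\cos s).
\end{equation}
Since $b'=-1(x<\beta)$, we also have
\[
\frac{F'+H}\ph=b\Big(u-\frac{2b}a\Big)=\frac{2b}a\Big(\frac{r_0}\ph-\frac{a'}2\Big).
\]

For $x<\beta$ we have $b=-x$ and $a=2+\delta x$. By \eqref{eq:resL},
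\[
\frac{F'+H}\ph=\frac{\delta x}2+O\big(\delta^2(1+|x|)^5\big),\qquad\frac{H'}\ph=x^3-3x+O\big(\delta(1+|x|)^4\big).
\]
Moreover $2/A=1+O(\delta(1+|x|)^2)$ and $2/A\le12$. The terms of order $\delta^2$ in $r_0$ and in $\delta^2H'/12$ cancel in \eqref{eq:r}. What remains is
\[
D'(x)=\frac{\delta^2}{24}x\sin s-\frac{\delta^2}{12}(x^3-3x)\cos s+O\big(\delta^3(1+|x|)^5\big).
\]

For $x>\beta$ we have $b=-\beta$ and $a=2+\delta\beta$. By \eqref{eq:resR},
\[
\frac{F'+H}\ph=O\big(\delta^2\beta^4(1+\beta)\big),\qquad\frac{H'}\ph=\frac{2\beta^2\theta}a=\beta^3+O(\delta\beta^4),\qquad\frac2A=1+O\big(\delta\beta(1+\beta)\big).
\]
The same cancellation occurs, and
\[
D'(x)=-\frac{\delta^2}{12}\beta^3\cos s+O\big(\delta^3\beta^4(1+\beta)\big).
\]

Because $s=(x-\beta)/\delta$, one integration by parts gains a factor $\delta$ in each oscillating term. Recalling that $D(\gamma)=0$, and treating $\beta<1$ and $\beta\ge1$ separately, we find that
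\begin{equation}\label{eq:Db}
|D(x)|\le\begin{cases}C\delta^3(1+|x|)^6,&-1/(2\delta)\le x\le\beta,\\ C\delta^3\gamma(1+\gamma x)^6,&x\ge\beta.\end{cases}
\end{equation}

\emph{Step 3: integration.} For $x\ge-1/(2\delta)$, \eqref{eq:D} implies that $|\tilde\nu-\ph w^\circ|\le|D|\,(\tilde\nu\vee\ph w^\circ)$. For $x<-1/(2\delta)$, we use instead that $1\le8\delta^3|x|^3$. By \eqref{eq:envelope} and \eqref{eq:Db}, the second integral in \eqref{eq:goal} is at most
\[
C\delta^3\int_{-\infty}^\beta(1+|x|)^7e^{-c|x|}\,dx+C\delta^3\int_\beta^\infty(1+\gamma x)^7\gamma e^{-c\gamma x}\,dx\le C\delta^3.
\]
This proves Theorem~\ref{thm:closed}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:p3}

In this section constants may depend on $m$ and $M$, and in part (i) also on $\Lambda$. On $J$ we have $\delta|x|\le\frac12$. By Lemma~\ref{lem:dens}, $\ph\ge c$ on $J$, and each derivative of $\ph$ is bounded there. Fix a smooth function $\xi:\R\to[0,1]$ that equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$.

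\begin{proof}[Proof of part (i)]
By \eqref{eq:nu}, $\nu_\sigma(x)\le C\nu_\sigma(y)$ for all $x,y\in J$. Since $\nu_\sigma$ has total mass one, it follows that
\begin{equation}\label{eq:nub}
\nu_\sigma\le C\quad\text{on }J.
\end{equation}
The interval $[\beta,\beta+\frac12]$ contains $n_0\ge1/(2\delta)$ lattice points. For $0<\eta\le\frac12$, let
\[
h(x)=\sum_{x_k\in[\beta,\beta+1/2]}\xi\Big(\frac{x-x_k}{\eta\delta}\Big).
\]
Then $\EE h(\tX)\ge cn_0\delta$, while $\EE h(Y_\sigma)\le Cn_0\eta\delta$ by \eqref{eq:nub}. For a small enough constant $\eta$, the difference is at least a positive constant. The summands have non-overlapping supports, so $c(\eta\delta)^mh\in W_m$. This proves the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in part (ii)]
Let $\sigma\in\mathcal A(\varepsilon)$. Then $\frac12\le\sigma\le4$ on $J$, so part (i) and \eqref{eq:nub} apply. This accounts for the first term in \eqref{eq:trade}. The second term equals $\delta^{m+1}\varepsilon^{-(m-1)/2}$. It is dominated by the first when $\varepsilon$ exceeds a fixed constant $\varepsilon_0>0$, so we may assume that $\varepsilon\le\varepsilon_0$.

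We first compare $\nu_\sigma$ with $\ph$. By Lemma~\ref{lem:res} and the assumption $\delta^2\le\varepsilon$,
\[
\Big(\log\frac{\sigma\nu_\sigma}{a\ph}\Big)'=\frac{2b}\sigma-\frac{2b}a-\frac{2r_0}{a\ph}=O(\varepsilon)\quad\text{a.e.\ on }J.
\]
Also $\sigma/a=1+O(\varepsilon)$ on $J$. In view of \eqref{eq:nub}, there is a number $\kappa_1\le C$ such that
\begin{equation}\label{eq:flat}
\nu_\sigma=\kappa_1\ph+O(\varepsilon)\quad\text{on }J.
\end{equation}

The test function is a smoothed version of the kink. For $0<\eta\le1$, put $\ell=\eta\delta/\sqrt\varepsilon$, so that $\ell\le1$. Define
\[
f(x)=\big((\beta-x)^+-\alpha\ell\big)\,\xi\Big(\frac{x-\beta}\ell\Big),\qquad h(x)=(\beta-x)^+-f(x),
\]
where $\alpha\in[0,1]$ is chosen to make $\int f\ph=0$. The function $h$ is smooth, and $|h^{(j)}|\le C\ell^{1-j}$ for $j\ge1$. Hence $c\ell^{m-1}h\in W_m$. Since $(\beta-x)^+=b(x)+\beta$, the identity \eqref{eq:balance} gives
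\[
\EE h(\tX)-\EE h(Y_\sigma)=\EE f(Y_\sigma)-\EE f(\tX).
\]

We estimate the two terms on the right. The function $f$ is bounded by $\ell$ and is supported in $[\beta-\ell,\beta+\ell]$. So \eqref{eq:flat} and $\int f\ph=0$ imply that
\[
|\EE f(Y_\sigma)|\le C\varepsilon\ell^2=C\eta^2\delta^2.
\]
At $\beta$, the derivative $f'$ jumps by one, and $\ph'$ jumps by $O(\delta)$ by Lemma~\ref{lem:res}. Furthermore $\norm{(f\ph)'''}_1\le C/\ell$. Using $\int f\ph=0$ and \eqref{eq:Q3}, we get
\[
-\EE f(\tX)=Q_1(f\ph)=\frac{\delta^2}{12}\ph(\beta)+O(\delta^3/\ell).
\]
Therefore
\[
\EE h(\tX)-\EE h(Y_\sigma)\ge\delta^2\Big(\frac{\ph(\beta)}{12}-C\eta^2-\frac{C\sqrt{\varepsilon_0}}\eta\Big).
\]
Choose first $\eta$ and then $\varepsilon_0$ so small that the right side is at least $c\delta^2$. Then
\[
d_{W_m}(\tX,Y_\sigma)\ge c\ell^{m-1}\delta^2\ge c\,\delta^{m+1}\varepsilon^{-(m-1)/2}.\qedhere
\]
\end{proof}

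\begin{proof}[Proof of the upper bound in part (ii)]
Let $C'$ be the constant in \eqref{eq:propb} for the interval $[-M-1,M+1]$. If $\varepsilon\ge2C'\delta^2$, take $L=L_0\vee(2C'/\varepsilon)^{1/2}$. Then $a_{(L)}\in\mathcal A(\varepsilon)$ and $L\le C\varepsilon^{-1/2}$, so \eqref{eq:propa} gives the bound. If $\varepsilon<2C'\delta^2$, the right side of \eqref{eq:trade} is at least $c/R$. In that case take $\sigma=a$, and use \eqref{eq:old} together with $W_m\subset W_2$.
\end{proof}

\appendix

\section{Density Bounds}\label{app:dens}

Let $\psi=\Gamma'/\Gamma$. We use the following standard facts \cite[Chapter 5]{NIST}:
\begin{itemize}
\item $\log t<\psi(t+1)<\log(t+1)$ for $t>0$;
\item $\psi(t+1)=\log t+\frac1{2t}+O(t^{-2})$ for $t\ge\frac12$;
\item $|\psi^{(i)}(t+1)|\le C(t+1)^{-i}$ for $t\ge0$ and $i\ge1$.
\end{itemize}
For $x_0<x<\beta$, where $x_0=-\sqrt R$, we have $t=R(1+\delta x)$ and
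\begin{equation}\label{eq:u}
u(x)=\frac{\ph'(x)}{\ph(x)}=\frac{\log R-\psi(t+1)}\delta.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dens}]
Since $\delta\le1$, concavity of the logarithm gives $\log(1+\beta)\le\theta\le\beta$. This proves the bounds on $\theta$. By \eqref{eq:u},
\[
-x-1\le-\delta^{-1}\log(1+\delta x+\delta^2)\le u(x)\le-\delta^{-1}\log(1+\delta x),\qquad x_0<x<\beta.
\]
In particular, $u\ge|x|-1$ for $x\le0$, and $u\le-\log(1+x)$ for $0\le x<\beta$. Also $|u|\le1+2|x|$ whenever $\delta x\ge-\frac12$. The last bound remains true for $x>\beta$, because $\theta\le\beta$. Integrating these inequalities, we obtain
\begin{equation}\label{eq:two}
\ph(x)\le C\ph(0)e^{-2|x|}\quad(x_0\le x\le\beta),\qquad\ph(x)\ge\ph(0)e^{-|x|-x^2}\quad(\delta x\ge-\tfrac12).
\end{equation}

Next we show that $c\gamma\le\ph(0)\le C\gamma$. Summing the geometric tail gives
\begin{equation}\label{eq:tail}
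\Prob(X(\infty)\ge n)=\ph(\beta)(1+\delta\beta)/\beta.
\end{equation}
If $\beta\le1$, then $\ph(0)\le e^2\ph(\beta)\le e^2\beta$. If $\beta\ge1$, then $[0,1]$ contains at least $1/(2\delta)$ lattice points, each of mass at least $\delta e^{-2}\ph(0)$, so $\ph(0)\le2e^2$. In the other direction, \eqref{eq:two} and \eqref{eq:tail} give $1=\sum_k\pi_k\le C\ph(0)(1+1/\beta)$.

The first half of \eqref{eq:low} now follows from \eqref{eq:two}. For the second half, integrate over $[0,1]$ if $\beta\ge1$. If $\beta<1$, use $\int_\beta^\infty\ph=\ph(\beta)/\theta\ge c$.

To prove \eqref{eq:env}, note that $\ph^{(j)}/\ph$ is a polynomial in $u,\dots,u^{(j-1)}$. For $i\ge1$, \eqref{eq:u} gives $|u^{(i)}|\le C\delta^{-i-1}(t+1)^{-i}$. We consider three ranges of $t$.
\begin{itemize}
\item If $R/2\le t<n$, then $|u|\le1+2|x|$ and $|u^{(i)}|\le C$.
\item If $0<t<R/2$, then $\delta^{-1}\le2|x|$. Hence $|u|\le C\delta^{-1}(1+\log R)\le Cx^2$ and $|u^{(i)}|\le C|x|^{i+1}$.
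\item If $-1\le t\le0$, then $\ph(x)=\ph(x_0)R^t\chi(t)/\Gamma(t+1)$. Hence $|\ph^{(j)}(x)|\le C\ph(x_0)|x_0|^{2j}$, and $|x|\le|x_0|+1$.
\end{itemize}
In each case the polynomial factor is absorbed by the first bound in \eqref{eq:two}. For $t<-1$ the function $\ph$ vanishes. This proves \eqref{eq:env}.

By \eqref{eq:env}, the region $x<\beta$ contributes at most $C\gamma$ to each quantity in \eqref{eq:norm0} and \eqref{eq:norm1}. On the region $x>\beta$ we have $\ph^{(j)}=(-\theta)^j\ph$, so
\[
\norm{(1+x)^p\ph^{(j)}1(x>\beta)}_*\le C\ph(\beta)\,\theta^j(1+\theta^{-1})(1+\beta+\theta^{-1})^p\le C\beta^je^{-\beta}(1+\beta)^p\gamma^{-p}.
\]
Here we used $\ph(\beta)\le C\gamma e^{-\beta}$ and $\theta\ge c\gamma$. The right side is at most $C\gamma^{-p}$ for $j=0$, and at most $C\gamma^{1-p}$ for $j\ge1$. Multiplying the case $p=0$ by $|b|=\beta$ gives the bound on $(b\ph)^{(j)}$.

Finally, $\Prob(X(\infty)\ge n)\le Ce^{-\beta}$ by \eqref{eq:tail}. Given this event, $\tX-\beta$ is stochastically dominated by an exponential variable of rate $\theta$. So the event contributes at most $Ce^{-\beta}(1+\beta+\theta^{-1})^p\le C\gamma^{-p}$ to $\EE(1+|\tX|)^p$.
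\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Uniformly for $y\ge-\frac12$,
\[
\log(1+y)=y+O(y^2),\qquad\Big(1+\frac y2\Big)\log(1+y)=y+\frac{y^3}{12}+O(y^4),\qquad\frac{1+y/2}{1+y}=1-\frac y2+O(y^2).
\]
For $x<\beta$ and $y=\delta x\ge-\frac12$, \eqref{eq:u} and \eqref{eq:ab} give
\[
u=-\frac{\log(1+y)}\delta-\frac\delta{2(1+y)}+O(\delta^3),\qquad\frac{r_0}\ph=\frac\delta2+\Big(1+\frac y2\Big)u+x.
\]
Substituting the expansions proves \eqref{eq:resL}. For $x>\beta$ and $y=\delta\beta$, we have $r_0/\ph=\beta-\delta^{-1}(1+y/2)\log(1+y)$, which proves \eqref{eq:resR}.

By these estimates and Lemma~\ref{lem:dens}, the integral of $|r_0|$ over $\{\delta x\ge-\frac12\}$ is at most $C\gamma\delta^2$. For $\delta x<-\frac12$, \eqref{eq:env} gives
\[
|r_0|\le C\gamma(1+|x|)e^{-|x|}\le C\gamma\delta^2(1+|x|)^3e^{-|x|}.
\]
Hence $\norm{r_0}_1\le C\gamma\delta^2$.
\end{proof}

\section{Quadrature Bounds}\label{app:quad}

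For a function $g$ on $[0,\infty)$, write
\[
\Sigma(g)=\tfrac12g(0)+\sum_{k\ge1}g(k),\qquad T(g)=\int_0^\infty g-\Sigma(g).
\]
The Euler--Maclaurin formula \cite[Section 2.10]{NIST} states that, for $m$-regular $g$,
\begin{equation}\label{eq:EM}
\Big|T(g)-\sum_{j=2}^m\frac{B_j}{j!}g^{(j-1)}(0)\Big|\le C\norm{g^{(m)}}_1.
\end{equation}
Here $B_j$ are the Bernoulli numbers, with $B_2=1/6$ and $B_3=0$.

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
We begin with the moments of $K$. Substituting $s=e^z$ gives, for integers $j\ge0$,
\begin{equation}\label{eq:K}
\int_0^\infty s^jK(s)\,ds=\frac1{(2\pi)^{3/2}}\int_{-\pi}^\pi\int_\R e^{jz-(z-iy)^2/2}\,dz\,dy=\frac{e^{j^2/2}}{2\pi}\int_{-\pi}^\pi e^{ijy}\,dy=1(j=0).
\end{equation}

Let $P(y)=\frac12(\{y\}^2-\{y\})$, where $\{y\}$ is the fractional part of $y$, and note that $|P|\le\frac18$. Two integrations by parts on each unit interval show that $T(g)=\int_0^\infty Pg''$ for $2$-regular $g$. By \eqref{eq:w}, $w_L(s)-1=-T(K_L(s-\cdot))$ for $s\ge0$. Hence, on $[0,\infty)$, the functions $w_L-1$, $V_1$ and $V_2$ equal
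\[
-\int_0^\infty P(y)K_L^{(i)}(s-y)\,dy
\]
with $i=2,1,0$, respectively. Since $\norm{K_L^{(i)}}_1=L^{-i}\norm{K^{(i)}}_1$ and $w_L$ is even, \eqref{eq:wb} follows.

Now let $g$ be $m$-regular on $[0,\infty)$, and put
\[
g_L(y)=\int_0^\infty g(y+z)K_L(z)\,dz,\qquad\Delta=g-g_L.
\]
The function $\Delta$ is $m$-regular. By \eqref{eq:w} and Fubini's theorem,
\[
\int_0^\infty gw_L-\Sigma(g)=T(g)-T(g_L)=T(\Delta).
\]
Clearly $\norm{\Delta^{(m)}}_1\le(1+\norm K_1)\norm{g^{(m)}}_1$. For $1\le j\le m-1$, expand $g^{(j)}$ at zero to degree $m-j-1$. By \eqref{eq:K}, the Taylor polynomial contributes nothing to $\Delta^{(j)}(0)$. Therefore
\[
|\Delta^{(j)}(0)|\le\norm{g^{(m)}}_\infty\int_0^\infty z^{m-j}|K_L(z)|\,dz\le CL^{m-1}\norm{g^{(m)}}_\infty.
\]
Applying \eqref{eq:EM} to $\Delta$, we conclude that
\begin{equation}\label{eq:half}
\Big|\int_0^\infty gw_L-\Sigma(g)\Big|\le C\norm{g^{(m)}}_1+CL^{m-1}\norm{g^{(m)}}_\infty.
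\end{equation}

If $g$ is $3$-regular, then \eqref{eq:EM} and three integrations by parts give
\[
T(g)=\frac{g'(0)}{12}+O(\norm{g'''}_1),\qquad\int_0^\infty g(s)\cos s\,ds=-g'(0)+\int_0^\infty g'''(s)\sin s\,ds.
\]
Consequently,
\begin{equation}\label{eq:half3}
\Big|\int_0^\infty gw^\circ-\Sigma(g)\Big|\le C\norm{g'''}_1.
\end{equation}

Finally, let $g$ be $m$-regular on $\R$. Set $g_\pm(s)=g(\beta\pm\delta s)$ for $s>0$, and extend these functions by continuity to $s=0$. The lattice $\{x_k\}$ equals $\beta+\delta\Z$, so for every even weight $w$,
\[
Q_w(g)=\delta\sum_\pm\Big(\int_0^\infty g_\pm w-\Sigma(g_\pm)\Big).
\]
We have $\norm{g_\pm^{(m)}}_1\le\delta^{m-1}\norm{g^{(m)}}_1$, $\norm{g_\pm^{(m)}}_\infty\le\delta^m\norm{g^{(m)}}_\infty$, and $g_\pm'(0)=\pm\delta g'(\beta\pm)$. Thus \eqref{eq:half} gives \eqref{eq:QL}, while \eqref{eq:EM} and \eqref{eq:half3} give \eqref{eq:Q3}.
\end{proof}

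\end{document}
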